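# Vortex cores, exact multi-vortex clusters, and extinction of localized beams in a dissipative medium with anti-cubic nonlinearity

Claude

*Autonomous unpublished manuscript*

We analyze rigorously the two-dimensional cubic-quintic complex Ginzburg-Landau equation with the anti-cubic (AC) term $Q|u|^{-4}u$. For this model, Qiu *et al.* proposed a formal expression for the vortex core and reported stable multi-vortex solitons in simulations. We prove that their core is the only possible power-law core, even for moving and anisotropic vortices, and that every stationary axisymmetric vortex has it. Exact clusters with any number of such cores of charge $M$ exist in suitable finite apertures if and only if $Q>0$ and the diffusion coefficient obeys $\beta\le1/(2\sqrt{4M^2-1})$. We then settle, negatively, the existence of self-trapped clusters. For every $Q\ne0$, the equation has no nonzero solution in the plane with finite power and finite diffusive loss, over any propagation distance. If the singularity is cut off at a small amplitude $\eta$, any given finite-power input decays. For Gaussian inputs, the power left at any fixed distance is bounded by an explicit power of $\eta$.

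## 1. INTRODUCTION

Complex Ginzburg-Landau (CGL) equations describe pattern formation in many systems where gain competes with loss [1]. In optics, the version with cubic-quintic nonlinearity is a standard model for dissipative solitons. Simulations show that it supports stable spinning solitons and a variety of multi-vortex states [2,3]. An axisymmetric vortex of charge $M$ in this model vanishes at its pivot as $r^{|M|}$.

The anti-cubic (AC) nonlinearity originates in Ref. [4]. Later work has largely concerned explicit traveling waves, see, e.g., Refs. [5,6]. Qiu, Malomed, Mihalache, Zhu, Peng, and He [7] added the AC term to the two-dimensional CGL equation. They substituted the ansatz $U_0r^{1/2+i\lambda}e^{iM\theta}$ into its most singular terms and obtained $U_0$, $\lambda$, and a bound on the diffusion coefficient. From split-step simulations, they concluded that a Gaussian input with vorticity $M$ can evolve into a stable soliton made of $M$ unit vortices. To our knowledge, neither conclusion has been examined rigorously.

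The closest rigorous results concern point zeros of positive solutions of $\Delta u=u^{-3}$, which admits anisotropic square-root profiles [8,9]. That equation is scalar and variational, while the present one is neither. Extinction is known for CGL equations with saturated *damping* [10], whereas the AC term absorbs no power.

In this work, Section 2 turns the ansatz of Ref. [7] into a classification (Theorem 1) and constructs exact clusters (Theorem 2). The construction uses gluing in weighted spaces, a method developed for ordinary vortices in Ref. [11]. Section 3 proves that localized beams cannot survive (Theorem 3). Its proof borrows the ideas of renormalization [12], coarse-graining [13], and $L^p$ estimates for CGL equations [14]. The mechanism is akin to the enhancement of diffusion by fast flows [15]. Section 4 contains the conclusions.

## 2. THE MODEL AND ANALYTICAL RESULTS

We write the model of Ref. [7] as

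$$u_z=a\Delta u+iQ|u|^{-4}u+G(|u|^2)u, \tag{1}$$

$$a=\beta+i/2,\qquad G(I)=-\delta+(\varepsilon+i)I-(\mu+i\nu)I^2. \tag{2}$$

Here $z$ is the propagation distance and $\Delta$ acts on $\mathbf x=(x,y)$. The positive constants $\beta,\delta,\varepsilon,\mu$ measure diffusion, linear loss, cubic gain, and quintic loss. The constants $\nu$ and $Q\neq0$ are real. Stationary states, proportional to $e^{ikz}$ with real $k$, obey

$$\Delta u+c|u|^{-4}u+g(|u|^2)u=0,\qquad c=c_1+ic_2=\frac{Q}{1/2-i\beta},\qquad g=\frac{G-ik}{a}. \tag{3}$$

Note that $c_2=2\beta c_1$ has the sign of $Q$. The core proposed in Ref. [7] is, up to a phase factor,

$$u=U_0r^{1/2+i\lambda}e^{iM\theta}\,[1+o(1)],\qquad r\to0, \tag{4}$$

$$\lambda^2+\frac{\lambda}{2\beta}+\kappa=0,\qquad U_0^{-4}=-\frac{\lambda}{c_2},\qquad \kappa\equiv M^2-\frac14. \tag{5}$$

We call $(M,\lambda,U_0)$ *admissible* if $M$ is an integer, $\lambda$ is real, $U_0>0$, and Eq. (5) holds. For $M=0$ the roots $\lambda$ have opposite signs, so one is admissible for each sign of $Q$. For $M\ne0$, admissible triples exist exactly when

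$$Q>0,\qquad \beta\le\beta_M\equiv\frac1{2\sqrt{4M^2-1}}. \tag{6}$$

**Theorem 1.**

*(a) Let $u$ solve Eq. (1) around a zero that moves along a $C^1$ path $\mathbf x_0(z)$. Suppose that, in polar coordinates centered at the zero and uniformly on an interval of $z$,*

$$u=r^{\sigma+i\lambda}[f(\theta,z)+o(1)],$$

*where $\sigma>0$ and $\lambda$ are real constants and $f$ is continuous and nowhere zero. Then $u$ has the form (4) with an admissible triple.*

*(b) Let $U(r)e^{iM\theta}$, $M\ne0$, be any bounded solution of Eq. (3) without zeros in $0<r\le r_0$. Then $|U|^2/r\to U_0^2$ and $rU'/U\to1/2+i\lambda$ as $r\to0$, with an admissible triple.*

*(c) For every admissible triple and every $k$, Eq. (3) has an axisymmetric solution of the form (4) near the origin.*

**Proof.** All three parts lead to an equation of the type

$$f''+bf'+(d_1+id_2)f+c|f|^{-4}f=0 \tag{7}$$

with real $b,d_1,d_2$. In terms of $n=|f|^2$ and $j=\operatorname{Im}(f^*f')$, it reads

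$$j'+bj+d_2n+c_2/n=0, \tag{8}$$

$$\tfrac12n(n''+bn')-\tfrac14n'^2-j^2+d_1n^2+c_1=0. \tag{9}$$

(a) The fields $u_\ell=\ell^{-\sigma-i\lambda}u(\mathbf x_0(z)+\ell\mathbf x,z)$ converge to $r^{\sigma+i\lambda}f$ as $\ell\to0$, locally uniformly for $\mathbf x\neq0$. They satisfy

$$a\Delta u_\ell+iQ\ell^{2-4\sigma}|u_\ell|^{-4}u_\ell=\ell^2\partial_zu_\ell-\ell\,\mathbf x_0'\cdot\nabla u_\ell-\ell^2Gu_\ell .$$

The right-hand side tends to zero in distributions. If $\sigma>1/2$, nothing balances the AC term. If $\sigma<1/2$, we obtain $f_{\theta\theta}+(\sigma+i\lambda)^2f=0$, which has no nonzero $2\pi$-periodic solution. Hence $\sigma=1/2$, and for each $z$ the profile solves Eq. (7) in $\theta$, with $b=0$, $d_1=1/4-\lambda^2$, $d_2=\lambda$.

Differentiating Eq. (9) and using Eq. (8) gives

$$n'''+(1-4\lambda^2)n'=-4j(\lambda+c_2/n^2).$$

Multiply by $n'$ and integrate over the circle. The right-hand side becomes

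$$4\oint j'(\lambda n-c_2/n)=4\oint j'(j'+2\lambda n).$$

Let $\tilde n=n-\langle n\rangle$ be the deviation from the angular mean. Completing the square yields

$$\oint(n''^2-n'^2)+4\lambda^2\oint(n'^2-\tilde n^2)+4\oint(j'+\lambda\tilde n)^2=0. \tag{10}$$

The first two integrals are nonnegative by Wirtinger's inequality, so $j'=-\lambda\tilde n$. Equation (8) then gives $c_2/n=-\lambda\langle n\rangle$. As $c_2\ne0$, both $n$ and $j$ are constant. Thus $f$ is a multiple of $e^{iM\theta}$, and Eq. (7) reduces to Eq. (5).

(b) Put $U=r^{1/2}f(t)$ with $t=\ln r$. Equation (7) holds with $b=1$ and

$$d_1+id_2=-\kappa+r^2g(|U|^2)=-\kappa+O(e^{2t}).$$

We first bound $n$ from above. The modulus $\rho=|f|=O(e^{-t/2})$ satisfies

$$\rho''+\rho'=-d_1\rho+(j^2-c_1)\rho^{-3}. \tag{11}$$

Choose $t_0$ so that $-d_1\ge\kappa/2$ for $t\le t_0$. For $\tau>0$, the function $\rho-\tau e^{-t}$ attains its maximum on $(-\infty,t_0]$. At an interior maximum $\rho''+\rho'\le0$, so $\kappa\rho^4\le2|c_1|$ there. Letting $\tau\to0$ shows that $\rho$ is bounded.

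Next, Eqs. (8) and (9) imply

$$|f'|^2=\tfrac12(n''+n')+d_1n-\frac{j'+j+d_2n}{2\beta}.$$

Integrate against $\chi^2$, where $\chi$ is any translate of a fixed bump function. Moving the derivatives onto $\chi^2$ and using $|j|\le\rho|f'|$, we get $\int\chi^2|f'|^2\le C+C\int\chi|f'|$. So the integrals of $|f'|^2$ over unit intervals are uniformly bounded as $t\to-\infty$. Integrating Eq. (8) against $\chi^2$ gives the same for $1/n$.

Since $|(\ln n)'|\le|f'|^2+1/n$, it follows that $n$ is bounded away from zero. Then $f''+f'$ is bounded, and so is $f'$. Thus $(n,n',j)$ stays in a compact subset of $\{n>0\}$.

Now consider the limit system, with $d_1=-\kappa$ and $d_2=0$. Differentiate Eq. (9), and eliminate $j'$ and $j^2$ by Eqs. (8) and (9):

$$n'''+3n''-(4\kappa-2)n'-4\kappa n+\frac{4c_1}{n}+\frac{4c_2j}{n^2}=0.$$

Multiplying by $n'$ and using Eq. (8) again, we find a Lyapunov function:

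$$\mathcal L=n'n''+\tfrac32n'^2-2\kappa n^2+4c_1\ln n-\frac{4c_2j}{n}-2j^2,\qquad \mathcal L'=n''^2+(4M^2-3)n'^2+4j'^2. \tag{12}$$

Regard $\mathcal L$ as a function of $(n,n',j)$, and let $Y$ be the vector field of the limit system. Along the actual solution, $\mathcal L$ is bounded and $\mathcal L'\ge|Y|^2-Ce^{2t}$. Hence $|Y|^2$ is integrable at $-\infty$. It is also uniformly continuous, so it tends to zero.

The limit set of the solution is therefore a connected set of equilibria. These are the at most two points $(U_0^2,0,\lambda U_0^2)$ with admissible $(M,\lambda,U_0)$. This proves (b).

(c) Adjoin $r'=r$ to Eqs. (8) and (9). The result is a smooth autonomous system for $(n,n',j,r)$, with the equilibrium $(U_0^2,0,\lambda U_0^2,0)$. The covector $dr$ is a left eigenvector of the linearization, with eigenvalue 1. It is therefore nonzero on the unstable subspace, and the unstable manifold contains points with $r>0$.

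The orbits of these points approach the equilibrium exponentially as $t\to-\infty$. Integrating $(\arg f)'=j/n$ gives Eq. (4). ∎

Part (a) restricts the composition of clusters without assuming any symmetry. For $\beta>\beta_2\approx0.129$, every vortex with a power-law core has charge $\pm1$. A pattern of total vorticity $M>0$ with such cores and no antivortices therefore contains exactly $M$ vortices, as observed in Ref. [7] at $\beta=0.2$. For $\beta>\beta_1\approx0.289$, no vortex with a power-law core exists. This range includes the value $\beta=0.3$ used in Fig. 5(b) of that paper.

The next result shows that condition (6) is also sufficient for the existence of clusters.

**Theorem 2.** *Let $M\ge1$ satisfy condition (6). Fix $k$ and any distinct points $\zeta_1,\dots,\zeta_N$ of the plane. There are a disc $\mathbb D$ containing them and arbitrarily small $L>0$ such that Eq. (3) has a continuous solution in $L\mathbb D$ whose zeros are exactly the points $L\zeta_j$. Each zero is a vortex of the form (4).*

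**Proof.** *Step 1: a single vortex.* In the limit system set $y=-j/c_2$, so that

$$y'=1/n-y,\qquad \tfrac12n(n''+n')=\tfrac14n'^2+\kappa n^2+c_2^2y^2-c_1.$$

Let $n_+$ be the largest root of $\kappa n^2+c_2^2/n^2=c_1$. At this equilibrium $\lambda^2=c_2^2/n_+^4\le\kappa$, and the characteristic equation is

$$p^3+2p^2+(1-4\kappa)p+4(\lambda^2-\kappa)=0.$$

It has a root $p_1>0$. The other two roots have negative sum and nonnegative product, so the unstable manifold is a curve. Along its tangent, the increments of $(n,n',ny)$ are proportional to $\big(1,\,p_1,\,p_1/[n_+(1+p_1)]\big)$.

One branch $\Gamma$ thus starts in the region $n>n_+$, $n'>0$, $ny>1$. It cannot leave this region: at a first exit, $n'=0$ would imply $n''>0$, while $n'>0$ and $ny=1$ would imply $(ny)'>0$.

On $\Gamma$, Eq. (11) gives $\rho''+\rho'\ge c_0\rho$ for $t\ge0$, with some $c_0>0$. So $n$ grows exponentially. The corresponding field $U_*$ solves $U_{tt}=(M^2-c/n^2)U$, and $1/n^2$ is integrable at $+\infty$. By Levinson's theorem [16], such an equation has a basis of solutions asymptotic to $e^{\pm Mt}$, together with their derivatives. Since $|U_*|$ increases, $U_*\sim C_*r^M$ at infinity with $C_*\ne0$. Together with $|U_*|^2\ge n_+r$, this gives $|U_*|\ge r^M/C$ for all $r$.

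Place $\Gamma(0)$ close to the equilibrium. On the unstable manifold used in Theorem 1(c), $dr\neq0$ near the equilibrium, so this manifold contains points with $r=\ell$ that tend to $\Gamma(0)$ as $\ell\to0^+$. Their backward orbits stay near the equilibrium, and their forward orbits converge to $\Gamma$ on bounded intervals. They give exact solutions $U_\ell e^{iM\theta}$ of Eq. (3), with $\ell^{-1/2}U_\ell(\ell r)\to U_*(r)$.

For a large parameter $R$, put

$$L=\ell R,\qquad \Lambda=C_*R^M\ell^{1/2},\qquad W(r)=U_\ell(Lr)/\Lambda .$$

The substitution $u(\mathbf x)=\Lambda w(\mathbf x/L)$ turns Eq. (3) into

$$\Delta w+\mathcal N(w)=0,\qquad \mathcal N(w)=\big[c_R|w|^{-4}+L^2g(|\Lambda w|^2)\big]w,\qquad c_R=\frac{cR^{2-4M}}{|C_*|^4}. \tag{13}$$

Let $R\to\infty$, with $\ell(R)\to0$ sufficiently fast. Then $L,\Lambda,c_R\to0$, and $We^{iM\theta}$ solves Eq. (13) for $0<r\le1$. On this interval,

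$$W\to r^M\ \text{in }C^2_{\rm loc},\qquad r^M/C\le|W|\le C,\qquad |c_R||W|^{-4}\le C/r^2. \tag{14}$$

*Step 2: an approximate cluster.* Write $\zeta=x+iy$. After a dilation, the points $\zeta_j$ are at least 4 apart. Let $\mathbb D$ contain the discs of radius 2 about them. Within unit distance of $\zeta_j$, let $(r,\theta)$ be polar coordinates about $\zeta_j$, and set $r=1$ elsewhere. Take cutoffs $0\le\chi_j\le1$ supported in these unit discs and equal to 1 for $r\le1/2$.

Fix $\sigma\in\mathbb N+\frac12$ with $\sigma>M$. By Hermite interpolation, there is a polynomial $\Pi$ such that

$$H(\zeta)\equiv e^{\Pi(\zeta)}\prod_i(\zeta-\zeta_i)^M=(\zeta-\zeta_j)^M+O(r^{\sigma+1})\quad\text{near each }\zeta_j.$$

Define $w_0=H+\sum_j\chi_j(W-r^M)e^{iM\theta}$. For $r<r_\sigma$, with $r_\sigma$ independent of $R$, the difference $w_0-We^{iM\theta}$ is harmonic and at most $|W|/3$ in modulus. Elsewhere $w_0\to H$ in $C^2$. In particular, $|w_0|\ge r^M/C_\sigma$.

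Let $q(\zeta)$ be the Lipschitz constant of $\mathcal N$ on the disc $|w-w_0(\zeta)|\le|w_0(\zeta)|/2$. By Eq. (14), $q\to0$ pointwise as $R\to\infty$. Moreover, $r^2q\le K_1$ for large $R$, where $K_1$ *does not depend on $\sigma$*.

The residual $\Delta w_0+\mathcal N(w_0)$ is $O(qr^{\sigma+1})$ for $r<r_\sigma$, and tends to zero uniformly elsewhere. By dominated convergence, it tends to zero in the norm

$$\|F\|^2=\int_{\mathbb D}r^{2-2\sigma}|F|^2\,d\mathbf x .$$

*Step 3: correction.* Given $F$, restrict it to the $j$th unit disc, extend it by zero, and solve $\Delta\psi_j=F$ in the plane punctured at $\zeta_j$. To do so, Fourier transform $r^{-\sigma}\psi_j$ in $(\ln r,\theta)$. The symbol is $(\sigma+i\omega)^2-m^2$, with $m\in\mathbb Z$. Its modulus is at least $\sigma/2$, and at least $(1+\omega^2+m^2)/C_\sigma$.

On the cylinder, $r^{-\sigma}\psi_j$ therefore has $L^2$ norm at most $2/\sigma$ times the norm of the restricted source. Its $H^2$ and $L^\infty$ norms are at most $C_\sigma\|F\|$.

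The remainder $F-\sum_j\Delta(\chi_j\psi_j)$ lies in $L^2(\mathbb D)$ and vanishes for $r<1/2$. Its logarithmic potential is thus harmonic near each $\zeta_j$. Subtract the harmonic polynomial, given by Hermite interpolation, that has the same Taylor terms of degree less than $\sigma$ at all the $\zeta_j$. The result $\psi_0$ satisfies $|\psi_0|\le C_\sigma r^{\sigma+1/2}\|F\|$.

The linear operator $\mathcal TF=\psi_0+\sum_j\chi_j\psi_j$ then obeys

$$\Delta\mathcal TF=F,\qquad|\mathcal TF|\le C_\sigma r^\sigma\|F\|,\qquad\|q\,\mathcal TF\|\le\Big[\frac{2K_1}\sigma+C_\sigma\Big(\int_{\mathbb D}\frac{(r^2q)^2}{r}\Big)^{1/2}\Big]\|F\|.$$

Choose $\sigma>8K_1$. The last integral tends to zero, so the bracket is below $1/2$ for large $R$. On a small ball of sources, independent of $R$, we have $|\mathcal TF|\le|w_0|/2$. For large $R$, the map

$$F\mapsto-\Delta w_0-\mathcal N(w_0+\mathcal TF)$$

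is a contraction of this ball into itself. Its fixed point gives a solution $w=w_0+\mathcal TF$ of Eq. (13). It vanishes only at the $\zeta_j$, where $w=We^{iM\theta}+O(r^\sigma)$. ∎

## 3. RESULTS FOR THE BEAM PROPAGATION

The clusters of Theorem 2 have a nonzero field on the rim of the aperture. We now ask whether any beam can be self-trapped. To cover the exact and regularized models together, consider

$$u_z=a\Delta u+i\Omega(|u|)u+G(|u|^2)u. \tag{15}$$

The case $\eta=0$ will mean $\Omega(A)=QA^{-4}$. For a cutoff amplitude $\eta>0$, we allow any bounded continuous real function $\Omega$ that is $C^1$ on $[\eta,\infty)$ and satisfies there

$$A^4|\Omega(A)|\le K,\qquad K^{-1}\le A^5|\Omega'(A)|\le K, \tag{16}$$

with $K$ independent of $\eta$. Examples are $Q/(A^4+\eta^4)$, $Q/(A^2+\eta^2)^2$, and $Q/(A+\eta)^4$.

A *finite-power solution* on $0<z<T$ is a field with $\iint(|u|^2+|\nabla u|^2)\,d\mathbf x\,dz<\infty$ that satisfies, in distributions,

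$$\partial_zF(u)=\nabla\cdot\big(DF(u)[a\nabla u]\big)-D^2F(u)[\nabla u,a\nabla u]+DF(u)[(i\Omega+G)u] \tag{17}$$

for every smooth $F$ with compact support in $\mathbb C\setminus\{0\}$. Here $D$ is the real differential.

The gradient condition says that diffusion absorbs a finite amount of power; the cores (4) are compatible with it. Equation (17) is just the chain rule. It holds for any continuous field that solves Eq. (15) where $u\ne0$, so no equation is imposed at the zeros.

For $\eta>0$, a solution of the initial-value problem means any weak solution in the usual energy class $C_zL^2\cap L^2_zH^1\cap L^6_{z,\mathbf x}$ on bounded intervals of $z$. For such solutions, Eq. (17) and the balance laws below follow by mollification. We write $P(z)=\int|u|^2d\mathbf x$.

**Theorem 3.**

*(a) For any $Q\neq0$ and $T>0$, the only finite-power solution of Eq. (1) in the plane is $u\equiv0$.*

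*(b) Fix an input $u_{\rm in}\in L^2(\mathbb R^2)$ and $z_0>0$. For all sufficiently small $\eta>0$, every solution of Eq. (15) with this input satisfies*

$$P(z)\le P_\eta\,e^{-2\delta(z-z_0)}\quad(z\ge z_0),\qquad\text{where }P_\eta\to0\text{ as }\eta\to0.$$

*If $\int e^{r}|u_{\rm in}|^2d\mathbf x<\infty$, as for Gaussian inputs of any vorticity, one may take*

$$P_\eta=O(\eta^\gamma)\quad\text{for every }\gamma<\gamma_0\equiv\frac{4\beta}{2\beta+\sqrt{1+4\beta^2}}. \tag{18}$$

*(c) In a periodic box, fix a disc $S$ and positive numbers $T,K_0,\tau$. There is $s_0>0$ with the following property. Suppose that $0\le\eta\le s_0$, and that a finite-power solution has $\iint(|u|^2+|\nabla u|^2)\le K_0$ and $|u|\ge\tau$ on $S\times(0,T)$. Then the set of $(\mathbf x,z)$ where $|u|\le s_0$ has measure at most $\tau$.*

The idea is that the AC term shears the phase wherever the amplitude falls from $2s$ to $s$. This costs a diffusive loss that does not decrease with $s$, and a localized beam must cross infinitely many such layers. To make this precise, define

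$$\mathcal D(s)=\iint_{s<|u|<2s}|\nabla u|^2,\qquad\mathcal P=\iint|u|^2,\qquad\alpha=\min\{2,\max\{1,|u|/s\}\}.$$

**Lemma.** *Let $u$ be a finite-power solution in the plane or in a periodic box, and let $0<s\le1$, $s\ge\eta$. There is a nondecreasing function $B$, with $B(1)=0$ and $B(2)=1$, such that*

$$\Big|\iint\chi(z)\psi(\mathbf x)B(\alpha)\Big|\le C\big(\|X\|_\infty+\|\psi\|_1+\|\psi\|_\infty\big)\big[\mathcal D(s)+s^2(1+\mathcal P)\big] \tag{19}$$

*for all $\chi\in C_c^\infty(0,T)$ and all bounded smooth vector fields $X(\mathbf x)$ with $\psi=\nabla\cdot X\in L^1\cap L^\infty$. The constant $C$ depends only on $\chi$, $T$, $K$, and the coefficients.*

**Proof.** Put $h=s^2$ and $\omega(\alpha)=\Omega(s\alpha)$. By Eq. (16), $|\omega|\le Ch^{-2}$ on $[1,2]$, while $\omega'$ has a fixed sign and is comparable to $h^{-2}$. Fix a real, nonzero $\Theta\in C_c^\infty(1,2)$, and let

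$$v=\Theta(|u|/s)\,\frac{u}{|u|},\qquad e=s^{-2}|\nabla u|^2\,\mathbf 1_{s<|u|<2s}.$$

Then $|v|=|\Theta(\alpha)|$ and $|\nabla v|^2+|\nabla\alpha|^2\le Ce$. The map $u\mapsto v$ commutes with phase rotations, so Eq. (17) gives

$$v_z=i\omega(\alpha)v+\nabla\cdot F_1+F_2,\qquad|F_1|\le C\sqrt e,\qquad|F_2|\le C(e+\mathbf 1_{|u|>s}). \tag{20}$$

We now coarse-grain at the length $h$. Let $V$ and $\bar\alpha$ be the spatial convolutions of $v$ and $\alpha$ with a standard mollifier of radius $h$. Let $E$ and $m$ be the means of $e$ and $\mathbf 1_{|u|>s}$ over discs of radius $h$. Then

$$\iint E=\mathcal D/h,\qquad\iint m^2\le\iint m\le\mathcal P/h. \tag{21}$$

By Poincaré's inequality, the mean of $|v-V(\mathbf x)|+|\alpha-\bar\alpha(\mathbf x)|$ over the disc centered at $\mathbf x$ is at most $Ch\sqrt E$. Hence

$$|V|\le Cm,\qquad|\nabla V|+|\nabla\bar\alpha|\le C\min\{\sqrt E,1/h\},\qquad\big||V|^2-\Theta^2(\bar\alpha)\big|\le Ch\sqrt E. \tag{22}$$

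Mollifying Eq. (20) and using the same inequality, we obtain

$$V_z=i\omega(\bar\alpha)V+\mathcal R,\qquad|\mathcal R|\le C\big(h^{-1}\sqrt E+E+m\big). \tag{23}$$

The field $V$ is smooth in $\mathbf x$ and absolutely continuous in $z$. Its momentum density $J=\operatorname{Im}(V^*\nabla V)$ therefore obeys

$$J_z=\nabla\operatorname{Im}(V^*V_z)+2\operatorname{Im}(V_z^*\nabla V)=|V|^2\nabla\omega(\bar\alpha)+\nabla\operatorname{Im}(V^*\mathcal R)+2\operatorname{Im}(\mathcal R^*\nabla V).$$

Define

$$Z=\int_1^2\Theta^2\omega',\qquad B(\alpha)=Z^{-1}\int_1^\alpha\Theta^2\omega'.$$

Then $|Z|$ is comparable to $h^{-2}$, and $0\le B'\le C$. Equations (22) and (23) give

$$|V|^2\nabla\omega(\bar\alpha)=Z\nabla B(\bar\alpha)+O(E/h),\qquad|\mathcal R||\nabla V|\le C(E/h+m\sqrt E).$$

We arrive at the key relation

$$\nabla B(\bar\alpha)=Z^{-1}\big[J_z-\nabla\operatorname{Im}(V^*\mathcal R)\big]+O\big(hE+h^2m\sqrt E\big). \tag{24}$$

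Multiply it by $\chi X$ and integrate by parts. There is no contribution from infinity, because $B(\bar\alpha)\le Cm$, $J$, and $V^*\mathcal R$ are integrable by Eqs. (21)–(23).

Since $|J|\le Cm\sqrt E$, the term with $J_z$ and the error term contribute at most

$$C\|X\|_\infty\big(\mathcal D+h\sqrt{\mathcal P\mathcal D}\big)\le C\|X\|_\infty(\mathcal D+h^2\mathcal P).$$

Since $|Z^{-1}V^*\mathcal R|\le C(hE+h)$, the remaining term contributes at most $C(\|\psi\|_\infty\mathcal D+h\|\psi\|_1)$.

Replacing $B(\bar\alpha)$ by $B(\alpha)$ costs no more than this last amount. Indeed, $|\alpha-\bar\alpha|\le h^{-1}|\alpha-\bar\alpha|^2+h$, and $\iint|\alpha-\bar\alpha|^2\le Ch^2\iint e=Ch\mathcal D$. ∎

**Proof of Theorem 3.** (a) Take any $\chi\ge0$ and any nonnegative $\psi\in C_c^\infty(\mathbb R^2)$. Set

$$X=\Big(\int_{-\infty}^x\psi(x',y)\,dx',\ 0\Big). \tag{25}$$

The left-hand side of Eq. (19) is at least $\iint\chi\psi\,\mathbf 1_{|u|\ge2s}$. As $s\to0$, dominated convergence gives $\mathcal D(s)\to0$. Hence $\iint\chi\psi\,\mathbf 1_{u\ne0}=0$, and $u\equiv0$.

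(b) Take $T=z_0$. The real function $\Omega$ drops out of all the following balances, so their constants are independent of $\eta$. Note that $\operatorname{Re}G\le\varepsilon^2/(4\mu)$. For a bounded positive weight with $|\nabla W|\le W$, we have

$$\frac d{dz}\int W|u|^2\le-\beta\int W|\nabla u|^2+C\int W|u|^2.$$

The choice $W=1$ bounds $\mathcal P$ and $\iint|\nabla u|^2$. The choice $W=\min\{1,e^{r-L}\}$, with $L\ge1$, bounds the power in $r>L$ by $C\tau(L)$, where $\tau(L)=\int W|u_{\rm in}|^2\to0$ as $L\to\infty$.

Apply the lemma with the field (25). Choose $0\le\psi\le1$ equal to 1 for $r<L$ and to 0 for $r>2L$, and choose $\chi\ge0$ with $\int\chi=1$. The $\chi$-average of the area of $\{r<L,\ |u|\ge2s\}$ is then at most $C\Xi$, where

$$\Xi=L^2[\mathcal D(s)+s^2].$$

By Chebyshev's inequality, there is $z_1<z_0$ at which this area is at most $C\Xi$ and $\|u\|_{H^1}\le C$. Hölder's inequality and the embeddings $H^1\subset L^q$, $2\le q<\infty$, give

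$$P(z_1)\le C\tau(L)+CL^2s^2+C_\vartheta\,\Xi^{\vartheta}\qquad\text{for every }0<\vartheta<1. \tag{26}$$

The layers with dyadic $s\in[\eta,\sqrt\eta]$ are disjoint, so one of them has $\mathcal D(s)\le C/\ln(1/\eta)$. Choosing first $L$ large and then $\eta$ small makes $P(z_1)$ arbitrarily small.

The power balance and Ladyzhenskaya's inequality, $\int|u|^4\le2P\int|\nabla u|^2$, imply

$$P'\le-2\delta P-2(\beta-2\varepsilon P)\int|\nabla u|^2 .$$

Thus $P(z)\le P(z_1)e^{-2\delta(z-z_1)}$ for $z\ge z_1$, once $P(z_1)<\beta/(2\varepsilon)$. This proves the first assertion.

For the rate, fix $0<\gamma<\gamma_0$; note that $\gamma_0<1$. Let

$$\Phi=(|u|^2+\eta^2)^{1-\gamma/2}-\eta^{2-\gamma},\qquad \Psi=(|u|^2+\eta^2)^{-\gamma/2}.$$

Write $u^*\nabla u/|u|=\xi_1+i\xi_2$, with real vectors $\xi_{1,2}$. After integration by parts, the term $a\Delta u$ contributes to $\frac d{dz}\int\Phi$ the amount

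$$-(2-\gamma)\int\Psi\Big[\beta|\nabla u|^2-\frac{\gamma|u|^2}{|u|^2+\eta^2}\Big(\beta|\xi_1|^2-\tfrac12\xi_1\cdot\xi_2\Big)\Big].$$

The largest eigenvalue of the quadratic form in parentheses is $(\beta+|a|)/2=\beta/\gamma_0$. The square bracket is therefore at least $\beta(1-\gamma/\gamma_0)|\nabla u|^2$.

By concavity, $(1-\gamma/2)\Psi|u|^2\le\Phi\le|u|^{2-\gamma}$. The gain thus contributes at most $C\int\Phi$. The initial value of $\int\Phi$ is bounded uniformly in $\eta$, because $u_{\rm in}\in L^{2-\gamma}$ by Hölder's inequality. Gronwall's inequality yields $\iint\Psi|\nabla u|^2\le C$, and hence

$$\mathcal D(\eta)\le C\eta^\gamma .$$

Now take $s=\eta$ and $L=\ln(1/\eta)$ in Eq. (26), so that $\tau(L)\le C\eta$. Since $\gamma<\gamma_0$ and $\vartheta<1$ are arbitrary, Eq. (18) follows.

(c) Choose a smooth $\psi$ with zero mean that equals 1 outside $S$, and set $X=\nabla\Delta^{-1}\psi$. For small $s_0$, some $s\in[s_0,\sqrt{s_0}]$ has $\mathcal D(s)\le CK_0/\ln(1/s_0)$ and $2s\le\tau$. Then $B(\alpha)=1$ on $S$. For $\chi\ge0$ it follows that

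$$-\iint\chi\psi B(\alpha)=\iint\chi\,[1-B(\alpha)]\ge\iint\chi\,\mathbf 1_{|u|\le s_0}.$$

By Eq. (19), this tends to zero with $s_0$, uniformly in the solution. It remains to take $\chi=1$ except on sufficiently short end intervals. ∎

Part (a) excludes stationary, rotating, breathing, and chaotic solitons alike, whatever their vorticity or stability. Its proof uses neither dissipation nor the dimension, so bright solitons of the conservative AC equation cannot belong to $H^1$ either.

Part (b) shows that regularization does not recover the solitons. Of the four regimes reported in Ref. [7], namely spreading, unstable vortices, stable clusters, and decay, only decay persists as $\eta\to0$. At $\beta=0.2$ the limiting exponent is $\gamma_0\approx0.54$.

The simulations of Ref. [7] used a Fourier method and a weakly perturbed input. By part (c), a pattern that persists in a periodic box must rest on a pedestal. The lower bound on its height does not depend on how weak the input's tails are.

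## 4. CONCLUSION

We have proved that the chirped square-root core is the only power-law core of the CGL equation with the AC term, and that all stationary axisymmetric vortices have it. The bound $\beta\le\beta_M$, previously a consistency condition for an ansatz, is the exact threshold for clusters of such cores in finite apertures when $Q>0$. It also forces unit charges for $\beta>1/(2\sqrt{15})$.

In the plane, the model has no nonzero finite-power solutions, and its regularizations extinguish every finite-power input as the cutoff is removed. The clusters computed in Ref. [7] therefore cannot be finite-power solitons of Eq. (1). We have not analyzed the discrete scheme that produced them.

The stability of the clusters of Theorem 2 remains open. So do the existence of stable clusters on a nonzero background and the existence of cores that are neither axisymmetric nor of power-law type.
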